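\documentclass[11pt]{article}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[linktocpage]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\Spin}{Spin}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\vol}{vol}
\newcommand{\A}{\mathbb A}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\CA}{C^*_{\mathcal A}}
\newcommand{\cC}{\mathcal C}
\newcommand{\cM}{\mathcal M}
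\newcommand{\cN}{\mathcal N}
\newcommand{\cW}{\mathcal W}

\title{Rigidity of Automorphic $C^*$-Algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $G$ be a split almost simple group over a number field $F$, and let $\CA(G(\A_F))$ be the image of the group $C^*$-algebra of $G(\A_F)$ on $L^2(G(F)\backslash G(\A_F))$. Assume that $G$ has nontrivial center and is not $\SL(p)$ with $p$ prime. For every split almost simple group $G'$ over a number field $F'$, we prove that
\[
\CA(G(\A_F))\cong \CA(G'(\A_{F'}))
\quad\Longleftrightarrow\quad
F\cong F'\ \text{ and }\ G\cong G'.
\]
A homeomorphism between the spectra of the two algebras already suffices. For $\GL(n)$ and $\PGL(n)$, on the other hand, the algebra does not depend on $F$.
\end{abstract}

\tableofcontents

\section{Introduction}

A recurring question about the operator algebras attached to a group is how much they remember. For a reductive group over a local field, the reduced group $C^*$-algebra is by now well understood. Wassermann \cite{Wa} described it for real groups up to Morita equivalence, and Clare, Crisp and Higson \cite{CCH} up to isomorphism. The $p$-adic theory goes back to Plymen \cite{Pl} and was developed by Afgoustidis and Aubert \cite{AA} and by Clare and Crisp \cite{CC}. In each case the spectrum is built from vector spaces or tori modulo finite groups, with multiple points where an induced representation is reducible.

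Yang \cite{Y} recently introduced a global counterpart. For a reductive group $G$ over a number field $F$, the \emph{automorphic $C^*$-algebra} $\CA(G(\A_F))$ is the image of $C^*(G(\A_F))$ in the operators on $L^2(G(F)\backslash G(\A_F))$. Its spectrum is the \emph{automorphic dual} $\Pi_{\mathcal A}(G)$: the irreducible representations weakly contained in that space, with the Fell topology. Yang embeds this algebra in a direct sum of fixed-point algebras indexed by the discrete spectra of Levi subgroups. He shows that the embedding is onto for $\GL(n)$ and its inner forms. One consequence, recorded in Section \ref{sGL}, is that the algebra of $\GL(n)$ is the same for all number fields. One may therefore ask whether the automorphic $C^*$-algebra, taken by itself, carries any arithmetic information.

Such questions have a history for algebras built from $\GL(1)$. Cornelissen and Marcolli \cite{CM} studied the reconstruction of a number field from its Bost--Connes system. Kubota and Takeishi \cite{KT} proved that the underlying $C^*$-algebra determines the field, using work of Cornelissen, de Smit, Li, Marcolli and Smit \cite{CSLMS}. Bruce and Takeishi \cite{BT} proved the same for the crossed product of the finite adeles by $F^\times$. In the nonabelian setting, Cornelissen and Karemaker \cite{CK} showed that two Galois number fields are isomorphic if their finite Hecke algebras for $\GL(n)$, $n\ge2$, are $L^1$-isometrically isomorphic. No invariant of the adelic group alone can recover every field, because nonisomorphic number fields can have isomorphic adele rings \cite{Ko}.

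Our main result is that, for a large class of groups, the automorphic $C^*$-algebra remembers both the field and the group.

\begin{theorem}\label{tmain}
Let $G$ and $G'$ be split almost simple groups over number fields $F$ and $F'$. Assume that the center of $G$ is nontrivial and that $G$ is not $\SL(p)$ with $p$ prime. The following are equivalent.
\begin{enumerate}
\item $F\cong F'$, and $G$ and $G'$ have isomorphic root data.
\item $\CA(G(\A_F))$ and $\CA(G'(\A_{F'}))$ are isomorphic.
\item $\CA(G(\A_F))$ and $\CA(G'(\A_{F'}))$ are Morita equivalent.
\item $\Pi_{\mathcal A}(G)$ and $\Pi_{\mathcal A}(G')$ are homeomorphic.
\end{enumerate}
\end{theorem}

The theorem covers every non-adjoint split almost simple group of type $B$, $C$, $D$, $E_6$ or $E_7$, and $\SL(n)$ for composite $n$. In (4) nothing is given but a topological space. In particular, we assume no compatibility with places, Hecke operators, traces or the group action. If $F\not\cong F'$ have isomorphic adele rings, then $G(\A_F)$ and $G(\A_{F'})$ have isomorphic full and reduced $C^*$-algebras, but their automorphic $C^*$-algebras are not even Morita equivalent.

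Theorem \ref{tmain} comes from a rigidity property of homeomorphisms. Let $T$ be a split maximal torus of $G$, let $X$ and $X^\vee$ be its character and cocharacter lattices, and put $V=X\otimes\R$. The unitary characters of $T(F)\backslash T(\A_F)$ come in families $\chi_\lambda$, $\lambda\in V$. Write $I(\chi_\lambda)$ for the induced representation of $G(\A_F)$.

\begin{theorem}\label{tlocal}
Let $G,G'$ be as in Theorem \ref{tmain}, and let $h\colon\Pi_{\mathcal A}(G)\to\Pi_{\mathcal A}(G')$ be a homeomorphism. For every family $\chi_\lambda$ there are a family $\chi'_{\lambda'}$ for $G'$, an open ball $O\subset V$, a rational linear isomorphism $A\colon V\to V'$ and $b\in V'$ with the following properties.
\begin{enumerate}
\item For $\lambda\in O$, the map $h$ carries the constituents of $I(\chi_\lambda)$ onto those of $I(\chi'_{A\lambda+b})$.
\item There is an integer $m\ge1$, depending only on the root datum of $G$, such that $\mu'=\mu\circ A^{-1}$ is a cocharacter of $T'$ for all $\mu\in mX^\vee$.
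\item For almost every prime $p$ that splits completely in $F$ and $F'$, and every place $v\mid p$ of $F$, there is a place $v'\mid p$ of $F'$ such that
\[
\chi_\lambda(\mu(\varpi_v))=\chi'_{A\lambda+b}(\mu'(\varpi_{v'}))
\qquad(\lambda\in V,\ \mu\in mX^\vee).
\]
\end{enumerate}
\end{theorem}

Thus the Fell topology determines the Satake parameters of these Eisenstein series at completely split primes, up to torsion of bounded order. Some hypothesis on $G$ is necessary.

\begin{proposition}\label{pflex}
For each $n$, the isomorphism classes of $\CA(\GL(n,\A_F))$ and of $\CA(\PGL(n,\A_F))$ are independent of $F$.
\end{proposition}

We do not know what happens for $\SL(p)$ or for the other adjoint groups.

The proof has three steps. First we isolate, in topological terms, the part of the automorphic dual that is induced from a Borel subgroup. This needs no information about cusp forms. Generically, this part is a non-Hausdorff manifold spread over $V$. Each unramified place $v$ makes it branch along a periodic arrangement of affine subspaces, of mesh $1/\log q_v$, where $q_v$ is the size of the residue field. The local input is the description of unramified principal series by Keys \cite{Ke} and Mishra \cite{Mi}. The corresponding local $C^*$-algebra was studied by Kamran and Plymen \cite{KP}.

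Next we separate the contributions of the individual places, although their union is dense in $V$. This is possible because the arrangement of a single place is connected, and it is here that the hypothesis on $G$ enters. A homeomorphism then preserves a sequence of finer and finer periodic graph metrics. In the limit it is a similarity for their stable norms, in the sense of Burago \cite{Bu}, and so it is affine by a local form of the Mazur--Ulam theorem.

Finally we read off the arithmetic. The six exponentials theorem shows that corresponding places lie over the same prime. The positions of the arrangements give the values of Hecke characters. A character of the kind used in \cite[\S\S 9--10]{CSLMS} then identifies the field.

The paper is organized as follows. Section \ref{sprinc} fixes notation and introduces the principal part of the automorphic dual. Section \ref{swalls} determines its generic structure and proves its topological invariance. Section \ref{snets} treats the metric geometry of the arrangements. Theorem \ref{tlocal} is proved in Section \ref{slocal}, Theorem \ref{tmain} in Section \ref{srec}, and Proposition \ref{pflex} in Section \ref{sGL}.

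\section{The principal part of the automorphic dual}\label{sprinc}

Let $G$ be a split almost simple group of rank $r$ over $F$. We write $\A=\A_F$ and $\Pi=\Pi_{\mathcal A}(G)$, and use the following notation. The corresponding objects for $(G',F')$ carry a prime.

\begin{itemize}
\item $T$ is a split maximal torus in a Borel subgroup, with Weyl group $W$, root system $\Sigma\subset X$ and root lattice $Q$.
\item $\Omega:=X/Q$ is the character group of the center of $G$. We write it multiplicatively.
\item $V:=X\otimes\R$ has a $W$-invariant Euclidean norm $|\cdot|$ and the rational structure $V_\Q=X\otimes\Q$. The open dominant chamber is $V^+$. A vector is \emph{regular} if its stabilizer in $W$ is trivial.
\item For a finite place $v$ with uniformizer $\varpi_v$, we put $\ell_v:=\log q_v$. The place has \emph{degree one} if $q_v$ is prime.
\item $\cC$ is the group of unitary characters of $T(F)\backslash T(\A)$. The countable subgroup $\cC^1$ consists of those trivial on $\mu(\R_{>0})$ for all $\mu\in X^\vee$, where $\R_{>0}$ is embedded diagonally at the archimedean places. We identify $\cC^1\times V$ with $\cC$ by
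\[
\chi_\lambda(\mu(a)):=\chi(\mu(a))\,|a|^{-2\pi i\langle\lambda,\mu\rangle}\qquad(a\in\A^\times,\ \mu\in X^\vee).
\]
\item $S(\chi)$ is the set of places that are archimedean or at which $\chi\in\cC^1$ ramifies. For $v\notin S(\chi)$ there is $\theta_v\in V$, unique modulo $X$, such that
\begin{equation}\label{exv}
\chi_\lambda(\mu(\varpi_v))=e^{2\pi i\langle x_v(\lambda),\mu\rangle},
\qquad x_v(\lambda):=\theta_v+\ell_v\lambda .
\end{equation}
\end{itemize}

We shall use Hecke's equidistribution theorem in the following form. Let $\psi$ be a continuous homomorphism from the idele class group of a number field to a compact torus. Then the elements $\psi(\varpi_v)$ are equidistributed, for Dirichlet density, in the closure of the image of $\psi$. In particular, a unitary Hecke character that equals $1$ on a set of places of upper density at least $1/n$ has order at most $n$.

\subsection{The Langlands decomposition}

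Consider the countably many pairs $(M,\sigma)$, where $M$ is a standard Levi subgroup and $\sigma$ is a discrete automorphic representation of $M(\A)^1$. Let $\mathcal D$ be the disjoint union, over these pairs, of the spaces $i\mathfrak a_M^*$. For $\delta=(M,\sigma,\lambda)\in\mathcal D$, let $I(\delta)$ be the representation of $G(\A)$ unitarily induced from $\sigma_\lambda$. The part of $\mathcal D$ with $M=T$ is $\cC$, and $I(w\xi)\cong I(\xi)$ for $\xi\in\cC$, $w\in W$.

The following is contained in \cite[Theorem 1.1]{Y}. It rests on Langlands' spectral decomposition and M\"uller's trace class theorem \cite{Mu}.

\begin{theorem}\label{tY}
The representations $I(\delta)$ factor through $\CA(G(\A))$ and are jointly faithful on it. For each element $a$ of this algebra, the operators $I(\delta)(a)$ are compact, depend norm continuously on $\delta$, and vanish at infinity on $\mathcal D$.
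\end{theorem}

In particular, $I(\delta)$ is a countable direct sum of irreducible representations. For $D\subset\mathcal D$, let $\Pi(D)$ be the set of constituents of the $I(\delta)$ with $\delta\in D$.

\begin{lemma}\label{lclosure}
We have $\Pi=\Pi(\mathcal D)$, and $\overline{\Pi(D)}=\Pi(\overline D)$ for every $D\subset\mathcal D$.
\end{lemma}

\begin{proof}
Put $J_D=\bigcap_{\delta\in D}\ker I(\delta)$. This is the intersection of the kernels of the members of $\Pi(D)$, and $J_D=J_{\overline D}$ by continuity. The quotient by $J_D$ embeds in the algebra of continuous compact-valued functions on $\overline D$ that vanish at infinity. The irreducible representations of the latter are the evaluations. By \cite[2.10.2]{Di}, every irreducible representation of the quotient is contained in an evaluation. So the hull of $J_D$ is $\Pi(\overline D)$. Finally, $J_{\mathcal D}=0$.
\end{proof}

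We call the closed set $\Pi^0:=\Pi(\cC)$ the \emph{principal part} of $\Pi$.

\subsection{Regular parameters}

\begin{lemma}\label{lreg}
Let $\chi,\psi\in\cC^1$ and $\lambda,\nu\in V$, with $\lambda$ regular. If $I(\chi_\lambda)$ and $I(\psi_\nu)$ have a common constituent, then $\psi_\nu\in W\chi_\lambda$.
\end{lemma}

\begin{proof}
View elements of $\cC$ as homomorphisms from the idele class group to $V/X$. The values of $\chi_\lambda$ and $\psi_\nu$ at $\varpi_v$ are $W$-conjugate for almost all $v$. By Hecke's theorem their values at every idele are $W$-conjugate. Thus, for $a$ of norm one and $t\in\R$,
\[
\psi(a)-t\nu\in W(\chi(a)-t\lambda)\quad\text{in }V/X .
\]
Fix $a$. Finitely many closed sets covering $\R$ cannot all have empty interior, so one element $w_a\in W$ works on an interval of $t$. Then $\nu=w_a\lambda$ and $\psi(a)=w_a\chi(a)$. Since $\lambda$ is regular, $w_a$ is independent of $a$.
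\end{proof}

Put $\cC^+=\cC^1\times V^+$. By Lemma \ref{lreg}, there is a map
\[
\varphi\colon\Pi(\cC^+)\longrightarrow\cC^+
\]
that sends each constituent of $I(\xi)$ to $\xi$.

\begin{corollary}\label{csep}
If $B\subset\cC^+$ is open, then $\Pi(B)$ is open in $\Pi^0$. In particular, $\varphi$ is continuous. A point $\pi\in\Pi(\cC^+)$ can be separated by open subsets of $\Pi^0$ from every point of $\Pi^0$ outside its fiber.
\end{corollary}

\begin{proof}
By Lemma \ref{lreg}, the complement of $\Pi(B)$ in $\Pi^0$ is $\Pi(\cC\setminus WB)$, which is closed. Let $\pi_1\in\Pi^0$ lie outside the fiber of $\pi$. For a small ball $B$ around $\varphi(\pi)$ we have $\pi_1\notin\Pi(\overline B)$. So $\Pi(B)$ and $\Pi^0\setminus\Pi(\overline B)$ separate the two points.
\end{proof}

\section{The reducibility walls}\label{swalls}

\subsection{Walls and alcoves}

Put $\widetilde W=X\rtimes W$ and $W_a=Q\rtimes W$, so that $\widetilde W/W_a=\Omega$. The group $W_a$ is generated by the reflections in the hyperplanes $\langle x,\alpha^\vee\rangle=k$, with $\alpha\in\Sigma$ and $k\in\Z$. Fix a closed alcove $\Delta$, with barycenter $\beta$. Each $\omega\in\Omega$ has a unique lift $\widetilde\omega\in\widetilde W$ that preserves $\Delta$.

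For $x\in V$, let $R_x\subset\Omega$ be the image of the stabilizer of $x$ in $\widetilde W$. Explicitly,
\[
R_x=\{\,x-wx \bmod Q:\ w\in W,\ x-wx\in X\,\}.
\]
For $\omega\ne1$ define the \emph{wall}
\[
\cW^\omega:=\{x\in V:\omega\in R_x\},
\]
and let $d_\omega+1$ be the number of orbits of $\widetilde\omega$ on the vertices of $\Delta$.

\begin{lemma}\label{lwall}
Let $\omega\ne1$.
\begin{enumerate}
\item $\cW^\omega$ contains $\beta$ and is stable under $\widetilde W$ and $-1$. It is the union of the $W_a$-translates of the fixed space of $\widetilde\omega$, a rational affine subspace of dimension $d_\omega<r$. This union is locally finite.
\item If $d_\omega\ge1$, there is a constant $C_0$ such that any $x,y\in\cW^\omega$ are joined by a path in $\cW^\omega$ that stays within distance $C_0$ of the segment $[x,y]$.
\end{enumerate}
\end{lemma}

\begin{proof}
The group $R_x$ is unchanged when $x$ is moved by $\widetilde W$ or $-1$. Suppose that $x\in\Delta$ is fixed by an element of $W_a\widetilde\omega$. Then $x$ and $\widetilde\omega x$ are $W_a$-conjugate points of $\Delta$, so they are equal. Hence $\cW^\omega=W_a\Delta^\omega$, where $\Delta^\omega$ is the fixed set of $\widetilde\omega$ in $\Delta$. The whole fixed space of $\widetilde\omega$ lies in $\cW^\omega$. Since $\widetilde\omega$ permutes the barycentric coordinates, $\Delta^\omega$ is the simplex spanned by the barycenters of the vertex orbits. This proves (1).

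If there are at least two orbits, then $\Delta^\omega$ meets every facet of $\Delta$. So $w\Delta^\omega$ meets $w'\Delta^\omega$ whenever the alcoves $w\Delta$ and $w'\Delta$ share a facet, for $w,w'\in W_a$. Following a gallery of alcoves along a generic segment close to $[x,y]$ gives (2).
\end{proof}

For $\Omega\neq1$ put $d(G)=\max_{\omega\ne1}d_\omega$. The vertices of $\Delta$ are the nodes of the extended Dynkin diagram of $\Sigma^\vee$. The action of $\Omega$ on them \cite[Planches]{Bo} gives the following table, in which $p$ is the least prime factor of $k$.
\begin{equation}\label{etable}
\begin{array}{l|c|c}
G&|\Omega|&d(G)\\ \hline
\SL(r+1)/\mu_{(r+1)/k},\ \ 1<k\mid r+1&k&(r+1)/p-1\\
\Spin(2r+1),\ \ r\ge3&2&\lfloor r/2\rfloor\\
\Sp(2r),\ \ r\ge2&2&r-1\\
\SO(2r),\ \ r\ge4&2&r-2\\
\text{half-spin of type }D_r,\ \ r\ge6\text{ even}&2&r/2\\
\Spin(2r),\ \ r\ge4&4&r-2\\
E_6\text{ simply connected}&3&2\\
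E_7\text{ simply connected}&2&4
\end{array}
\end{equation}
The hypothesis of Theorem \ref{tmain} therefore says exactly that $\Omega\ne1$ and $d(G)\ge1$.

\subsection{The generic structure of the principal part}

The following local result is due to Keys \cite{Ke} and Mishra \cite[Theorem 1 and its proof]{Mi}.

\begin{theorem}\label{tKM}
Let $v$ be a finite place. There are hyperspecial subgroups $K_{v,\kappa}\subset G(F_v)$, indexed by $\kappa\in\widehat\Omega$, with $K_{v,1}=G(\mathcal O_v)$ and with the following property. For $x\in V$, the representation induced from the unramified character $\mu(\varpi_v)\mapsto e^{2\pi i\langle x,\mu\rangle}$ is a direct sum
\[
\bigoplus_{\rho\in\widehat{R_x}}\pi_v(x,\rho)
\]
of pairwise inequivalent irreducible representations. The summand $\pi_v(x,\rho)$ has a nonzero $K_{v,\kappa}$-fixed vector if and only if $\rho=\kappa|_{R_x}$.
\end{theorem}

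Fix $\chi\in\cC^1$. Call $\lambda\in V^+$ \emph{good} for $\chi$ if, for every $v\in S(\chi)$, the local component of $\chi_\lambda$ at $v$ has trivial stabilizer in $W$. The good parameters form a dense open subset of $V^+$, since we remove a locally finite union of proper affine subspaces. For good $\lambda$, the local components of $I(\chi_\lambda)$ at $S(\chi)$ are irreducible by Bruhat's theorem \cite{Br}. Hence $I(\chi_\lambda)$ is multiplicity free, and its set of constituents is
\begin{equation}\label{efiber}
\varphi^{-1}(\chi_\lambda)=\bigoplus_{v\notin S(\chi)}\widehat{R_{x_v(\lambda)}} .
\end{equation}
Put $\mathcal J=\bigoplus_{v\notin S(\chi)}\widehat\Omega$. Restriction of characters maps $\mathcal J$ onto \eqref{efiber}. We write $\pi(\lambda,\kappa)$ for the image of $\kappa\in\mathcal J$.

Let $B\subset V^+$ be an open set of good parameters, which we identify with $\{\chi\}\times B\subset\cC^+$.

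\begin{proposition}\label{petale}
For each $\kappa\in\mathcal J$, the map $\lambda\mapsto\pi(\lambda,\kappa)$ is a homeomorphism of $B$ onto an open subset of $\Pi(B)$. These subsets cover $\Pi(B)$. Two points in the same fiber of $\varphi$ cannot be separated by open sets.
\end{proposition}

\begin{proof}
Let $K_\kappa=\prod_{v\notin S(\chi)}K_{v,\kappa_v}$. By Theorem \ref{tKM}, $\pi(\lambda,\kappa)$ is the only constituent of $I(\chi_\lambda)$ with a nonzero $K_\kappa$-fixed vector. Having such a vector is an open condition, so the image of our map is open. Its inverse is $\varphi$, which is continuous.

Realize all the $I(\chi_\lambda)$ on one Hilbert space, by restriction to a maximal compact subgroup that contains $K_\kappa$. Choose a $K_\kappa$-fixed unit vector $f$. Then $g\mapsto\langle I(\chi_\lambda)(g)f,f\rangle$ is a matrix coefficient of $\pi(\lambda,\kappa)$. It depends continuously on $\lambda$, locally uniformly in $g$. So $\lambda\mapsto\pi(\lambda,\kappa)$ is continuous.

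Finally, $\pi(\lambda,\kappa)=\pi(\lambda,\kappa')$ outside finitely many of the sets $x_v^{-1}(\cW^\omega)$, and these are closed and nowhere dense. This gives the last assertion.
\end{proof}

\begin{example}
For $G=\Sp(4)$ we have $X=\Z^2$ and $|\Omega|=2$. The unique wall is the square grid of points with a coordinate in $\frac12+\Z$. Take $F=\Q$ and $\chi=1$. Then $\Pi(B)$ is a region of the plane, doubled along the lines $\lambda_i\log p\in\frac12+\Z$ for all primes $p$. Over the crossing of a horizontal and a vertical line there are two points if the lines belong to the same prime, and four points otherwise.
\end{example}

\subsection{Topological invariance}

Let $\Pi^{\mathrm g}$ be the set of constituents of the $I(\chi_\lambda)$ with $\chi\in\cC^1$ and $\lambda$ good for $\chi$. By Corollary \ref{csep} and Lemma \ref{lclosure}, it is open and dense in $\Pi^0$.

\begin{proposition}\label{pinv}
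The rank $r$ is the largest $k$ such that $\Pi$ has an open subset homeomorphic to $\R^k$. The principal part $\Pi^0$ is the closure of the union of the open subsets of $\Pi$ homeomorphic to $\R^r$.
\end{proposition}

\begin{proof}
Let $Z=\Pi(\mathcal D\setminus\cC)$. This set is closed and $\Pi=\Pi^0\cup Z$. We claim that $Z$ has no subspace $C$ homeomorphic to the cube $[0,1]^r$.

Suppose that it has one. By Baire's theorem we may shrink $C$ so that it consists of constituents of the $I(M,\sigma,\lambda)$ for a single pair $(M,\sigma)$, with $M\neq T$. Shrinking again, we may assume that all its members are $G(\mathcal O_v)$-spherical at some finite place $v$. The Satake parameter at $v$ is then a continuous map $c_v$ from $C$ to the affine variety $\widehat T/W$. On a constituent of $I(M,\sigma,\lambda)$, its value is the Satake parameter of $\sigma_v$ multiplied by $q_v^{-\lambda}$. So the fibers of $c_v$ are countable, and its image lies in a smooth image of $i\mathfrak a_M^*$.

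The image therefore has Hausdorff dimension, and hence topological dimension, at most $\dim\mathfrak a_M<r$ \cite[Theorem VII.2]{HW}. But a continuous map of compact metric spaces with zero-dimensional fibers cannot lower dimension \cite[Theorem VI.7]{HW}. This proves the claim.

Let $U\cong\R^k$ be open in $\Pi$, with $k\ge r$. By the claim, $U\setminus Z$ is dense in $U$, so $U\subset\Pi^0$. Thus $U$ meets $\Pi^{\mathrm g}$, and $k=r$ by Proposition \ref{petale} and invariance of domain. Conversely, the claim and Proposition \ref{petale} show that $\Pi^{\mathrm g}\setminus Z$ is dense in $\Pi^0$. This set is open in $\Pi$ and locally homeomorphic to $\R^r$.
\end{proof}

\begin{corollary}\label{cdescent}
Let $h\colon\Pi\to\Pi'$ be a homeomorphism and let $\chi\in\cC^1$. There are $\chi'\in\cC'^1$, nonempty open sets $B$ and $B'$ of good parameters for $\chi$ and $\chi'$, and a homeomorphism $g\colon B\to B'$, such that $h(\Pi(B))=\Pi'(B')$ and $\varphi'\circ h=g\circ\varphi$ on $\Pi(B)$.
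\end{corollary}

\begin{proof}
By Proposition \ref{pinv}, $h(\Pi^0)=\Pi'^0$. So $U=\Pi^{\mathrm g}\cap h^{-1}(\Pi'^{\mathrm g})$ is open and dense in $\Pi^0$, and it meets $\Pi(\{\chi\}\times V^+)$. By Corollary \ref{csep} and Proposition \ref{petale}, the fiber through $\pi\in\Pi^{\mathrm g}$ is the set of points of $\Pi^0$ that cannot be separated from $\pi$. The same holds for $G'$. Hence $U$ is a union of fibers, and $h$ maps each of them onto a fiber. The maps $\varphi$ and $\varphi'$ are continuous and open on $U$ and $h(U)$. So $h$ descends to a homeomorphism $\varphi(U)\to\varphi'(h(U))$, which we restrict to a small ball.
\end{proof}

\section{The metric geometry of nets}\label{snets}

Assume that $\Omega\neq1$ and $d=d(G)\ge1$. For $\kappa\in\widehat\Omega$ put
\[
\cN^\kappa:=\bigcup\{\cW^\omega:\ d_\omega=d,\ \kappa(\omega)\ne1\}.
\]
We call the finitely many nonempty sets of this form the \emph{nets} of $G$. By Lemma \ref{lwall}, a net $\cN$ is connected and stable under $\widetilde W$ and $-1$. It is a locally finite union of rational affine subspaces of dimension $d$, which we call its \emph{planes}. We attach to it the following objects.

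\begin{itemize}
\item $\Lambda(\cN):=\{z\in V:\cN+z=\cN\}$ is its group of periods.
\item $\vol(\cN)$ is the $d$-dimensional volume of its image in $V/X$.
\item A \emph{cell} is a connected component of the set of points at which $\cN$ is a topological manifold.
\item For $x,y\in\cN$, $\varrho(x,y)$ is the least $n$ for which there is a chain $x=z_0,\dots,z_n=y$ with any two consecutive points in the closure of a common cell.
\end{itemize}

\begin{lemma}\label{lcells}
The group $\Lambda(\cN)$ is a lattice containing $X$. The function $\varrho$ is an $X$-invariant metric on $\cN$. There is a constant $C$ such that every cell has diameter at most $C$ and
\[
C^{-1}|x-y|\le\varrho(x,y)\le C(|x-y|+1)\qquad(x,y\in\cN).
\]
\end{lemma}

\begin{proof}
The group $\Lambda(\cN)$ is closed and contains $X$. Its identity component is a proper $W$-stable subspace of $V$, hence zero.

By invariance of domain, the manifold points of $\cN$ are those that lie on exactly one plane. So the cells form a locally finite family, their closures cover $\cN$, and each lies in a single plane. Let $L$ be a plane, with direction space $L_0$. Let $\alpha\notin L_0$ be a root. If $\alpha^\vee$ does not vanish on $L_0$, the reflection in a hyperplane $H=\{\alpha^\vee=k\}$, $k\in\Z$, carries $L$ to a different plane that contains $L\cap H$. So no cell of $L$ meets $H$. In every case, $\alpha^\vee$ varies by at most $1$ on each cell of $L$.

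The span of $\Sigma\setminus L_0$ is nonzero. It is stable under $s_\gamma$ for $\gamma\in\Sigma\cap L_0$, since $s_\gamma$ preserves $L_0$. It is stable under the other $s_\gamma$ because it contains $\gamma$. So it is all of $V$, and the corresponding coroots span the dual space. This bounds the diameters of the cells and gives the lower bound for $\varrho$.

The closures of the cells form a locally finite closed cover of the connected set $\cN$, so $\varrho$ is finite. It is bounded on bounded sets, and periodicity gives the upper bound.
\end{proof}

The next lemma is a weak form of the theory of the stable norm \cite{Bu}.

\begin{lemma}\label{lstable}
There is a norm $\|\cdot\|$ on $V$ with the following property. If $x_k,y_k\in\cN$, $t_k\to\infty$ and $(y_k-x_k)/t_k\to z$, then $\varrho(x_k,y_k)/t_k\to\|z\|$.
\end{lemma}

\begin{proof}
Fix $x_0\in\cN$. By subadditivity, $\|y\|=\lim_n\varrho(x_0,x_0+ny)/n$ exists for $y\in X$. This function is homogeneous and subadditive, and it lies between $C^{-1}|y|$ and $C|y|$. So it extends to a norm on $V$.

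Translating by $X$, we may assume that $x_k$ is bounded. Given $\varepsilon>0$, choose $y\in X$ and an integer $j\ge1$ with $|z-y/j|<\varepsilon$. Put $n_k=\lfloor t_k/j\rfloor$. For large $k$ we have $|y_k-x_0-n_ky|\le2\varepsilon t_k$, and hence
\[
|\varrho(x_k,y_k)-\varrho(x_0,x_0+n_ky)|\le2C\varepsilon t_k+O(1).
\]
Divide by $t_k$, let $k\to\infty$, and then let $\varepsilon\to0$.
\end{proof}

We recall a theorem of Mankiewicz \cite{Ma}: an isometry from a connected open subset of a real normed space onto an open subset of another is the restriction of an affine map.

\begin{proposition}\label{paffine}
Let $\cN\subset V$ and $\cN'\subset V'$ be nets, and put
\[
\cN_k=t_k^{-1}(\cN-a_k),\qquad \cN'_k=(t'_k)^{-1}(\cN'-a'_k),
\]
where $a_k\in V$, $a'_k\in V'$ and $t_k,t'_k\to\infty$. Let $g$ be a homeomorphism from an open ball $O\subset V$ onto an open set $O'\subset V'$, such that $g(\cN_k\cap O)=\cN'_k\cap O'$ for all $k$. Then $g$ is affine.
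\end{proposition}

\begin{proof}
Transport the cells and the metrics to $\cN_k$ and $\cN'_k$, and call the resulting metrics $\varrho_k$ and $\varrho'_k$. Let $U$ be a small ball around a given point of $O$. For $\lambda,\nu\in U$, choose $\lambda_k,\nu_k\in\cN_k$ converging to them.

A shortest chain from $\lambda_k$ to $\nu_k$ uses at most $C(t_k|\lambda_k-\nu_k|+1)$ cells, each of diameter at most $C/t_k$. Their closures therefore stay within $C^2|\lambda-\nu|+o(1)$ of $\lambda$. If $U$ is small enough, they lie in $O$ for large $k$. The map $g$ sends each of these cells to a connected set of manifold points of $\cN'_k$, hence into a cell. So $\varrho'_k(g\lambda_k,g\nu_k)\le\varrho_k(\lambda_k,\nu_k)$. If $U$ is small enough, the same argument applies to $g^{-1}$ and gives equality. By Lemma \ref{lstable},
\[
t_k\bigl(\|\lambda-\nu\|+o(1)\bigr)=t'_k\bigl(\|g\lambda-g\nu\|'+o(1)\bigr).
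\]
Taking one pair $\lambda\ne\nu$, we see that $t_k/t'_k$ tends to some $c\in(0,\infty)$. Then $\|g\lambda-g\nu\|'=c\|\lambda-\nu\|$ for all $\lambda,\nu\in U$. By Mankiewicz's theorem $g$ is affine on $U$. As $O$ is connected, $g$ is affine on $O$.
\end{proof}

\section{The local rigidity theorem}\label{slocal}

In this section $G$ has $\Omega\ne1$ and $d=d(G)\ge1$. We fix nonempty open sets $B$ and $B'$ of good parameters for $\chi$ and $\chi'$, and a homeomorphism
\[
h\colon\Pi(B)\longrightarrow\Pi'(B')
\]
that covers a homeomorphism $g\colon B\to B'$. All places considered lie outside $S(\chi)$ or $S(\chi')$.

For $Y\subset V$ we write $Y_v=x_v^{-1}(Y)$. If $Y$ is nonempty and $X$-periodic, then $Y_v$ meets any given ball once $q_v$ is large. The \emph{walls of $v$} are the closed nowhere dense sets $\cW^\omega_v$.

\subsection{Separating the places}

A \emph{section} is a continuous map $s\colon B\to\Pi(B)$ with $\varphi\circ s=\mathrm{id}$. By Proposition \ref{petale}, it is the same thing as a family of characters $s_v(\lambda)$ of the groups $R_{x_v(\lambda)}$ that, near each point of $B$, comes from a single $\kappa\in\mathcal J$. So the sections form a group under pointwise multiplication. Put $\supp s=\{\lambda:s(\lambda)\ne1\}$, and call these sets \emph{supports}.

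A subset of $B$ is a support if and only if it is the set on which two sections differ. Hence \emph{$g$ carries the supports in $B$ onto the supports in $B'$.}

\begin{lemma}\label{lunion}
We have $\Omega'\ne1$ and $d(G')=d$. There is an open ball $O\subset B$, with image $O'=g(O)$, that has the following property. For every net $\cM$ of $G$ and every place $u$, the set $g(\cM_u\cap O)$ is a finite union of sets $\cM'_{u'}\cap O'$, where the $\cM'$ are nets of $G'$. The same holds for $g^{-1}$, with the roles of $G$ and $G'$ exchanged.
\end{lemma}

\begin{proof}
Where $s$ is given by $\kappa\in\mathcal J$, its support is the union of the finitely many walls $\cW^\omega_u$ with $\kappa_u(\omega)\ne1$. So $d$ is the largest dimension of a support, and the first assertion follows.

For a support $Y$, let $Y^{\mathrm{top}}$ be the closure in $B$ of the set of points where $Y$ is a $d$-manifold. Then $g(Y^{\mathrm{top}})=g(Y)^{\mathrm{top}}$. Where $s$ is given by $\kappa$, we have $(\supp s)^{\mathrm{top}}=\bigcup_u(\cN^{\kappa_u})_u$. In particular, each $\cM_u\cap B$ is of the form $Y^{\mathrm{top}}$: take a constant $\kappa$ that is trivial away from $u$.

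Let $O_1$ be a ball with closure in $B$. Suppose that $q_u$ is so large that the $C_0/\ell_u$-neighborhood of $\overline{O_1}$ lies in $B$, and that $O_1$ contains a point $\lambda_0$ with $x_u(\lambda_0)\in\beta+X$. For any section $s$, the character $\kappa_u:=s_u(\lambda_0)$ is defined on all of $\Omega$. If $d_\omega=d$, the function $\lambda\mapsto s_u(\lambda)(\omega)$ is locally constant on $\cW^\omega_u\cap B$. By Lemma \ref{lwall}(2), it equals $\kappa_u(\omega)$ on all of $\cW^\omega_u\cap O_1$. Thus the place $u$ contributes exactly $(\cN^{\kappa_u})_u\cap O_1$ to $(\supp s)^{\mathrm{top}}\cap O_1$. By compactness, only finitely many places contribute.

This argument applies to all but finitely many places, and the exceptions do not depend on $s$. Choose a ball $O'_1$ with closure in $B'$ that meets $g(O_1)$, and argue in the same way there. Now choose a ball $O\subset O_1\cap g^{-1}(O'_1)$ such that $O$ and $g(O)$ miss the walls of the exceptional places. The sets $Y^{\mathrm{top}}\cap O$ are then finite unions of sets $\cM_u\cap O$, and likewise on $O'$. The lemma follows.
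\end{proof}

Fix such a ball $O$, and fix a net $\cN$ of $G$ for which $\vol(\cN)$ is minimal.

\begin{lemma}\label{lincl}
There is a constant $q_0$ with the following property. Let $\cM$ be a net and let $q_u,q_v\ge q_0$, with $v$ of degree one. If $\cM_u\cap O\subset\cN_v$, then $\cM_u=\cN_v$.
\end{lemma}

\begin{proof}
Choose a plane $L$ of $\cM$ and a vector $y\in X$ not parallel to $L$. If $q_u$ is large, we can translate $L$ by an element of $X$ so that $L_u$ and $(L+y)_u$ both meet $O$. Both are then planes of $\cN_v$. Their images under $x_v$ are rational affine subspaces that differ by the translation $(\ell_v/\ell_u)y$. So $\ell_v/\ell_u$ is rational. Since $q_v$ is prime, $q_u=q_v^f$ for an integer $f\ge1$.

Both $\cM_u$ and $\cN_v$ are now periodic under $\ell_v^{-1}X$. If $q_v$ is large, $O$ contains a fundamental domain for this lattice, so $\cM_u\subset\cN_v$. Comparing $d$-dimensional volumes in $V/\ell_v^{-1}X$ gives
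\[
f^{\,r-d}\vol(\cM)\le\vol(\cN).
\]
By the choice of $\cN$, equality holds. So every plane of $\cN_v$ is a plane of $\cM_u$.
\end{proof}

\begin{proposition}\label{pmatch}
For almost every place $v$ of degree one, there are a place $v'$ of $F'$ and a net $\cN'$ of $G'$ such that
\[
g(\cN_v\cap O)=\cN'_{v'}\cap O'.
\]
Moreover, $q_{v'}\to\infty$ as $q_v\to\infty$.
\end{proposition}

\begin{proof}
By Lemma \ref{lunion}, $\cN_v\cap O$ is a finite union of sets $g^{-1}(\cN'_{v'}\cap O')$, and each of these is a finite union of sets $\cM_u\cap O$. Some ball in $O$ misses the walls of all places $u$ with $q_u<q_0$. If $q_v$ is large, $\cN_v$ meets that ball. So one of the places $u$ that occur has $q_u\ge q_0$, and
\[
\cM_u\cap O\subset g^{-1}(\cN'_{v'}\cap O')\subset\cN_v\cap O .
\]
By Lemma \ref{lincl}, both inclusions are equalities. The walls of a given $v'$ miss some ball in $O'$, so $v'$ arises from only finitely many $v$.
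\end{proof}

\subsection{Matching the Satake parameters}

We use the six exponentials theorem \cite[Chapter II, \S1]{La} in the following form. If $c\in\R$ and $p^c$ is algebraic for three distinct primes $p$, then $c$ is rational.

\begin{theorem}\label{tgerm}
On $O$ we have $g(\lambda)=A\lambda+b$, where $A$ is a rational linear isomorphism. Assertions (2) and (3) of Theorem \ref{tlocal} hold for $\chi$, $\chi'$, $A$ and $b$.
\end{theorem}

\begin{proof}
In Proposition \ref{pmatch}, a single net $\cN'$ occurs for infinitely many $v$. By Proposition \ref{paffine}, $g(\lambda)=A\lambda+b$ on $O$, with $A$ invertible.

Let $v$, $v'$ and $\cN'$ be as in Proposition \ref{pmatch}, with $q_v$ large. The sets $Y_1=A\cN_v+b$ and $Y_2=\cN'_{v'}$ agree on the ball $O'$, taken for the norm transported by $A$. They are periodic under $\ell_v^{-1}AX$ and $\ell_{v'}^{-1}X'$ respectively. Let $y$ belong to a fixed basis of $X'$. Then $Y_1$ and $Y_1+\ell_{v'}^{-1}y$ agree on a slightly smaller ball, which contains a fundamental domain for $\ell_v^{-1}AX$. So they agree everywhere. Hence $Y_1$ is also periodic under $\ell_{v'}^{-1}X'$, and $Y_1=Y_2$. With $c_v=\ell_v/\ell_{v'}$, this reads
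\begin{equation}\label{ematch}
A\cN=c_v\cN'+z_v,\qquad z_v=A\theta_v-c_v\theta'_{v'}-\ell_vb .
\end{equation}

Comparing periods gives $A\Lambda(\cN)=c_v\Lambda(\cN')$. So $c_v^{-1}A$ is rational, and all the $c_v$ are rational multiples of one number $c>0$. Then $q_v^{1/c}=q_{v'}^{\,c_v/c}$ is algebraic for infinitely many primes $q_v$. By the six exponentials theorem, $c$ is rational. Therefore $A$ is rational, and $v'$ lies over the same prime as $v$.

Now suppose that this prime splits completely in $F$ and $F'$. Then $c_v=1$, and
\[
A\Lambda(\cN)=\Lambda(\cN')\supset X',
\qquad
z_v=Ax_v(\lambda)-x'_{v'}(A\lambda+b)\quad\text{for all }\lambda\in V.
\]
Both $A\cN$ and $\cN'$ are stable under $-1$. So \eqref{ematch} gives $\cN'+z_v=\cN'-z_v$, that is, $2z_v\in A\Lambda(\cN)$.

Choose $m\geq1$ with $m\Lambda(\cN)\subset2X$. This choice depends only on the root datum of $G$. For $\mu\in mX^\vee$, the linear form $\mu'=\mu\circ A^{-1}$ takes even integer values on $A\Lambda(\cN)$. So $\mu'$ is a cocharacter of $T'$, and $\langle z_v,\mu'\rangle\in\Z$. By \eqref{exv}, this is assertion (3).
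\end{proof}

Theorem \ref{tlocal} follows from Corollary \ref{cdescent} and Theorem \ref{tgerm}.

\section{The reconstruction theorem}\label{srec}

We now prove Theorem \ref{tmain}. The implications (1)$\Rightarrow$(2)$\Rightarrow$(3) are clear, and Morita equivalent $C^*$-algebras have homeomorphic spectra \cite[Chapter 3]{RW}. So let $h\colon\Pi\to\Pi'$ be a homeomorphism. By Lemma \ref{lunion}, $G'$ satisfies the same hypothesis as $G$, and Theorem \ref{tgerm} applies in both directions.

Fix a Galois extension $E/\Q$ of degree $n$ that contains $F$ and $F'$. For a Hecke character $\eta$ of $F$ or $F'$, let $\eta_E$ be its composite with the norm from $E$.

\subsection{Recovering the number field}

The character used below is the one of \cite[\S\S9--10]{CSLMS}. We include the argument, because we know less than an equality of $L$-series.

\begin{proposition}\label{pfield}
The fields $F$ and $F'$ are isomorphic.
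\end{proposition}
\begin{proof}
Let $m$ be as in Theorem \ref{tlocal}, and choose a prime $k>\max(2,m,n)$. Choose a prime $p_0$ that splits completely in $E$, and a place $v_0\mid p_0$ of $F$. By the Grunwald--Wang theorem \cite[Chapter X, Theorem 5]{AT}, there is a Hecke character $\eta$ of $F$ of order $k$ that is unramified above $p_0$, nontrivial at $v_0$, and trivial at the other places above $p_0$.

Let $j$ be prime to $k$. Among the places of $E$ above $p_0$, the character $\eta_E^j$ is nontrivial exactly at those above $v_0$. The group $\Gal(E/\Q)$ permutes the places above $p_0$ simply transitively. Hence
\begin{equation}\label{estab}
\text{the stabilizer of $\eta_E^j$ in $\Gal(E/\Q)$ is $\Gal(E/F)$.}
\end{equation}

Choose $\nu\in X$ and $\mu\in mX^\vee$ with $\langle\nu,\mu\rangle=m$. Apply Theorem \ref{tlocal} to $\chi=\eta\circ\nu\in\cC^1$, and put $\eta'=\chi'_b\circ\mu'$. This is a unitary Hecke character of $F'$, and $\chi\circ\mu=\eta^m$. Take $\lambda=0$ in assertion (3). For almost every place $w$ of $E$ of degree one, we obtain $\tau\in\Gal(E/\Q)$ with
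\[
\eta_E^m(\varpi_w)=(\eta'_E\circ\tau)(\varpi_w).
\]
One $\tau$ works on a set of upper density at least $1/n$. By Hecke's theorem, $\eta_E^{mj}=(\eta'_E\circ\tau)^j$ for some $j$ with $1\le j\le n$. The right side is fixed by $\tau^{-1}\Gal(E/F')\tau$, and $mj$ is prime to $k$. So \eqref{estab} gives $F\subset\tau^{-1}F'$. By symmetry $F'$ also embeds in $F$, and the two fields are isomorphic.
\end{proof}

\subsection{Recovering the group}

\begin{lemma}\label{lR}
There is a rational linear isomorphism $A\colon V\to V'$ such that $|R_y|=|R'_{Ay}|$ for all $y\in V_\Q$.
\end{lemma}

\begin{proof}
Apply Corollary \ref{cdescent} and Theorem \ref{tgerm} to $\chi=1$, obtaining $\chi'$, $O$, $A$ and $b$. Then apply Theorem \ref{tgerm} to the inverse of $h$ over $g(O)$. It gives an integer $m'\ge1$ such that, for every cocharacter $\mu'$ divisible by $m'$, the character $(\chi'_b\circ\mu')_E$ is trivial at almost all places of degree one. So this character is trivial. The norms from $E$ have finite index in the idele class group of $F'$, and hence $\chi'_b$ has finite order.

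Thus $\vartheta_{u'}:=x'_{u'}(b)$ lies in $V'_\Q$ for all $u'\notin S(\chi')$. By Chebotarev's theorem, there are arbitrarily large primes $p$ that split completely in $E$ and satisfy $\vartheta_{u'}\in X'$ for all $u'\mid p$. Since $h$ is bijective on fibers, \eqref{efiber} gives
\begin{equation}\label{ecount}
\prod_u|R_{\ell_u\lambda}|=\prod_{u'}|R'_{\vartheta_{u'}+\ell_{u'}A\lambda}|\qquad(\lambda\in O).
\end{equation}

Let $y\in V_\Q$, and take a large prime $p$ as above. We can change $y$ by an element of the lattice $X\cap A^{-1}X'$ so that $\lambda=y/\log p$ lies in $O$ and both $y$ and $Ay$ are regular. This does not change $R_y$ or $R'_{Ay}$. If $u'\nmid p$, then $t=\ell_{u'}/\log p$ is irrational. So $(1-w)(\vartheta_{u'}+tAy)\in X'$ forces $(1-w)Ay=0$, and hence $w=1$. The factor at $u'$ in \eqref{ecount} is therefore $1$. The same holds for the factors at $u\nmid p$. What remains is
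\[
|R_y|^{[F:\Q]}=|R'_{Ay}|^{[F':\Q]},
\]
and the two degrees are equal by Proposition \ref{pfield}.
\end{proof}

\begin{proposition}\label{pgroup}
The groups $G$ and $G'$ have isomorphic root data.
\end{proposition}

\begin{proof}
We have $|\Omega|=\max_{y\in V_\Q}|R_y|$, and rational points are dense in each wall. By Lemma \ref{lR}, $|\Omega|=|\Omega'|$, and $A$ carries the union of the walls of $G$ onto that of $G'$. So $G$ and $G'$ have the same invariants $r$, $|\Omega|$ and $d$. They also have the same number $e$ of directions among the $d$-dimensional affine subspaces contained in the union of the walls.

In table \eqref{etable}, the triple $(r,|\Omega|,d)$ determines the group, with two exceptions. For odd $r\ge3$, the group $\Spin(2r+1)$ has the same triple as $\SL(r+1)/\mu_{(r+1)/2}$. For even $r\ge4$, it has the same triple as the half-spin group of type $D_r$, which is $\SO(8)$ when $r=4$. In these cases $|\Omega|=2$, and $e$ is the number of $W$-conjugates of the direction fixed by $\widetilde\omega$.

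In type $A_r$, the linear part of $\widetilde\omega$ is an involution of the $r+1$ coordinates without fixed points. So $e=r!!$, where $r!!=r(r-2)\cdots1$. For $\Spin(2r+1)$ and the half-spin groups, $\widetilde\omega$ is given by $x_i\mapsto\frac12-x_{r+1-i}$ in suitable standard coordinates. The conjugate directions are obtained by matching the coordinates in pairs and imposing $x_i=\pm x_j$ on each pair. When $r$ is odd, the remaining coordinate is zero. In type $B_r$ all signs occur, while in type $D_r$ their product is fixed. Thus
\[
\begin{array}{c|c|c}
&\Spin(2r+1)&\text{the other group}\\ \hline
r\text{ odd}&e=2^{(r-1)/2}\,r!!&e=r!!\\
r\text{ even}&e=2^{r/2}\,(r-1)!!&e=2^{r/2-1}\,(r-1)!!
\end{array}
\]
and $e$ distinguishes the two groups in each case.
\end{proof}

Propositions \ref{pfield} and \ref{pgroup} complete the proof of Theorem \ref{tmain}.

\section{The case of $\GL(n)$ and $\PGL(n)$}\label{sGL}

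\begin{proof}[Proof of Proposition \ref{pflex}]
By \cite[Corollary 1.2 and \S6]{Y}, the algebra $\CA(\GL(n,\A))$ is the direct sum of the algebras
\[
C_0(i\mathfrak a_M^*,\mathcal K(H_\sigma))^{W_\sigma}
\]
over the associate classes of pairs $(M,\sigma)$. Here $H_\sigma$ is the space of the induced representations, all of which are irreducible. The stabilizer $W_\sigma$ of $\sigma$ acts through strongly continuous unitary intertwining operators. By Lemma \ref{lclosure}, the algebra for $\PGL(n)$, $n\ge2$, is the quotient given by the representations with trivial central character. It is obtained by keeping only the $\sigma$ that are trivial on the center of $\GL(n,\A)$, and replacing $i\mathfrak a_M^*$ by $i(\mathfrak a_M^G)^*$.

In both cases the spectrum $Y$ of a summand is a vector space modulo $W_\sigma$. So $Y$ is Hausdorff, finite dimensional and contractible. By Schur's lemma, the stabilizer of a point acts by scalars on the fiber there. Hence averaging and functional calculus extend a rank-one projection in that fiber to a field of rank-one projections near the point. The summand thus has continuous trace. By the Dixmier--Douady theorem \cite[10.8.8 and \S10.9]{Di}, it is isomorphic to $C_0(Y)\otimes\mathcal K(H_\sigma)$. The space $H_\sigma$ is infinite dimensional unless $M=G$ and $\sigma$ is a character.

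Write $M=\prod_{i=1}^t\GL(m_i)^{k_i}$ and $\sigma=\bigotimes_i\sigma_i^{\otimes k_i}$, with the $\sigma_i$ pairwise distinct. The summand depends only on the list of pairs $(m_i,k_i)$ and, if $M=G$, on whether $\sigma$ is a character. It remains to see that each possibility occurs infinitely often for every $F$. This is clear for $n=1$. For $n\ge2$ we may require trivial central character.

Take $\sigma_i=\eta_i\circ\det$. If $t=1$, use the infinitely many Hecke characters of order dividing $n$. If $t\ge2$, choose distinct integers $a_i$ with $\sum_ia_im_ik_i=0$, and put $\eta_i=\eta^{a_i}$ for $\eta$ of large prime order. The remaining possibility is supplied by the infinitely many cuspidal representations of $\PGL(n,\A)$.
\end{proof}

\end{document}
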